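\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\paren}[1]{\left( #1 \right)}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}

\title{Sums of two linear transformations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon and Lim proved that, for irreducible and coprime $d\times d$ integer matrices $\cL_1$ and $\cL_2$, every finite $A\subset\ZZ^d$ satisfies
$$|\cL_1A+\cL_2A|\geq\paren{|\det\cL_1|^{1/d}+|\det\cL_2|^{1/d}}^d|A|-O(|A|^{1-\sigma})$$
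for some fixed $\sigma>0$. We give a short proof which quotes only the Brunn--Minkowski and Pl\"unnecke--Ruzsa inequalities. With the Pr\'ekopa--Leindler inequality in place of Brunn--Minkowski, the same proof gives the optimal leading constant for every such pair, still with a power saving in the error term.
\end{abstract}

\section{Introduction}

Given a finite set $A\subset\ZZ$ and an integer $\lambda$, write $\lambda\cdot A=\{\lambda a:a\in A\}$. A theorem of Bukh~\cite{B08} says that, for coprime $\lambda_1,\dots,\lambda_k$, the sum of dilates $\lambda_1\cdot A+\dots+\lambda_k\cdot A$ has at least $(|\lambda_1|+\dots+|\lambda_k|)|A|-o(|A|)$ elements. The error was reduced to a constant by Balog and Shakan~\cite{BS14} for $k=2$ and by Shakan~\cite{S16} for all $k$.

Bukh also asked what happens in $\ZZ^d$ when the dilations are replaced by integer matrices. The expected answer is suggested by the Brunn--Minkowski inequality~\cite{Gar02}, according to which Lebesgue measure $\mu$ satisfies
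$$\mu(X+Y)^{1/d}\geq\mu(X)^{1/d}+\mu(Y)^{1/d}$$
for all non-empty compact $X,Y\subset\RR^d$. For finite sets, one has to exclude obstructions coming from subspaces and from sublattices. Conlon and Lim~\cite{CL} did so as follows.

\begin{defn}
The matrices $\cL_1,\cL_2\in\Mat_d(\ZZ)$ are \emph{irreducible} if $\cL_1V+\cL_2V\not\subseteq V'$ whenever $V,V'$ are subspaces of $\QQ^d$ with $0<\dim V=\dim V'<d$. They are \emph{coprime} if $|\det\cP\det\cQ|\geq1$ whenever $\cP,\cQ\in\GL_d(\QQ)$ and both $\cP\cL_1\cQ$ and $\cP\cL_2\cQ$ have integer entries.
\end{defn}

The purpose of this note is to give a simpler proof of their main theorem.

\begin{thm}[Conlon--Lim~\cite{CL}]\label{thm:main}
For each irreducible, coprime pair $\cL_1,\cL_2\in\Mat_d(\ZZ)$, there exist $D,\sigma>0$ such that every finite $A\subset\ZZ^d$ satisfies
$$|\cL_1A+\cL_2A|\geq\paren{|\det\cL_1|^{1/d}+|\det\cL_2|^{1/d}}^d|A|-D|A|^{1-\sigma}.$$
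\end{thm}

They show in addition that $D$ and $\sigma$ need only depend on $d$ and the two determinants. We recover this at the end of Section~\ref{sec:main}.

The original proof combines compressions, Freiman's theorem and a bootstrapping argument with several cases, according to how $A$ is distributed over the cosets of various lattices. Later work has strengthened the theorem by adding further machinery. Krachun and Petrov~\cite{KP23}, when $\cL_1$ is the identity, and Conlon and Lim~\cite{CL25}, in general, found the optimal leading constant with error $o(|A|)$, using refined forms of Freiman's theorem. Yan~\cite{Y1} reduced the error in Theorem~\ref{thm:main} to $O(|A|^{1-1/d})$, taking that theorem as an input. Following partial results of Lopez Bruch, Jing and Mudgal~\cite{LJM}, Yan~\cite{Y2} then extended this bound to any number of summands, using Freiman's theorem, a Brascamp--Lieb inequality and a limiting argument over residue classes.

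The proof given here has no compressions, no structure theorem and no case analysis. In Section~\ref{sec:BM}, we observe that the inequality holds with no error at all if the sumset is thickened by a fixed finite set. To remove the thickening, in Section~\ref{sec:main} we adapt an argument of Petridis~\cite{P12} to find large sets $X,Y\subseteq A$ whose sumsets are less sensitive to thickening than $X$ and $Y$ themselves, by a fixed factor $\theta<1$. It follows that if the inequality fails by a proportion $\epsilon$, then thickening $X$ at the $j$th scale enlarges it by a proportion at least $\theta^{-j}\epsilon$. However, a pigeonhole argument, given in Section~\ref{sec:diff}, supplies $\Omega(\log|A|)$ scales over which this growth is only polynomial in the number of scales. Hence, $\epsilon$ is at most a negative power of $|A|$.

This argument is indifferent to the value of the leading constant, so it also yields a stronger result. Factorise $\det(x\cL_1+y\cL_2)=\prod_{i=1}^d(a_ix+b_iy)$ over $\CC$ and set $H=\prod_{i=1}^d(|a_i|+|b_i|)$.

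\begin{thm}\label{thm:sharp}
For each irreducible, coprime pair $\cL_1,\cL_2\in\Mat_d(\ZZ)$, there exist $D,\sigma>0$ such that every finite $A\subset\ZZ^d$ satisfies
$$|\cL_1A+\cL_2A|\geq H|A|-D|A|^{1-\sigma}.$$
\end{thm}

This is the optimal constant of~\cite{CL25}, for which, to our knowledge, only the error $o(|A|)$ was known in general. The one extra step needed is in Section~\ref{sec:sharp}.

\section{A thickened Brunn--Minkowski inequality}\label{sec:BM}

Fix an irreducible, coprime pair $\cL_1,\cL_2$. If $d\geq2$, both matrices are invertible, since a line in either kernel would violate irreducibility. If $d=1$ and one of them is zero, then the other is $\pm1$ and both theorems are trivial. We may therefore assume invertibility and set
$$\cL=\cL_1^{-1}\cL_2,\qquad p=|\det\cL_1|,\qquad q=|\det\cL_2|,\qquad c=(p^{1/d}+q^{1/d})^d.$$
Since $|\cL_1A+\cL_2A|=|A+\cL A|$, it is the latter that we will bound, and we allow $A$ to be any finite subset of $\QQ^d$. Implied constants may depend on $\cL_1$ and $\cL_2$.

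Let $\Lambda_j=\ZZ^d+\cL\ZZ^d+\dots+\cL^j\ZZ^d$ and $\Gamma=\bigcup_{j\geq0}\Lambda_j$. Coprimality enters the proof only through the following lemma.

\begin{lem}\label{lem:lattice}
We have $\Lambda_1=\cL_1^{-1}\ZZ^d$, and the map $\Gamma/\Lambda_0\to\Gamma/\Lambda_1$ induced by $\cL$ is injective.
\end{lem}

\begin{proof}
Write $\Lambda_j=\cQ_j\ZZ^d$ with $\cQ_j\in\GL_d(\QQ)$ and let $\cP=\cQ_{j+1}^{-1}\cL_1^{-1}$. As $\Lambda_{j+1}$ contains $\Lambda_j$ and $\cL\Lambda_j$, both $\cP\cL_1\cQ_j$ and $\cP\cL_2\cQ_j$ are integer matrices. By coprimality,
$$[\Lambda_{j+1}:\Lambda_j]=p\,|\det\cP\det\cQ_j|\geq p.$$
Since $\Lambda_1\subseteq\cL_1^{-1}\ZZ^d$ and $[\cL_1^{-1}\ZZ^d:\Lambda_0]=p$, the first claim follows. Next, $\cL$ maps $\Lambda_j/\Lambda_0$ onto $\Lambda_{j+1}/\Lambda_1$, a group of order $[\Lambda_{j+1}:\Lambda_j][\Lambda_j:\Lambda_0]/p\geq[\Lambda_j:\Lambda_0]$. This map is therefore injective for every $j$.
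\end{proof}

We now replace points by cubes, as in~\cite{GT06,CL}. For two different sets, the right quantity to bound involves both $X+\cL Y$ and $Y+\cL X$. This idea comes from~\cite[Section~1.1]{CL25}, where it is applied to local densities (see also~\cite[Lemma~2.1]{Y2}).

\begin{lem}\label{lem:thick}
There is a finite set $U\subset\QQ^d$ such that, for all finite non-empty $X,Y\subset\QQ^d$,
$$|X+\cL Y+U|+|Y+\cL X+U|\geq2c\sqrt{|X||Y|}.$$
\end{lem}

\begin{proof}
Let $C=[0,1]^d$. The translates of $\cL_1^{-1}C$ by $\Lambda_1$ cover $\RR^d$, so there is a finite $U\subset\Lambda_1$ with $C+\cL C\subseteq U+\cL_1^{-1}C$. By the AM--GM inequality, it suffices to assign positive numbers $\alpha(X)$ and $\beta(X)$ to each finite non-empty set $X$ in such a way that
\begin{equation}\label{eq:split}
\alpha(X)\beta(X)\geq|X|\qquad\text{and}\qquad|X+\cL Y+U|\geq c\,\alpha(X)\beta(Y).
\end{equation}
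We do this for three successively larger classes of sets.

First, consider sets that lie in a single coset of $\Lambda_0=\ZZ^d$, so that $\mu(X+C)=|X|$. By the choice of $U$,
\begin{equation}\label{eq:cube}
|X+\cL Y+U|\geq p\,\mu\big((X+C)+\cL(Y+C)\big).
\end{equation}
With $t=(q/c)^{1/d}$, the Brunn--Minkowski and AM--GM inequalities show that the right-hand side is at least
$$\paren{(p|X|)^{1/d}+(q|Y|)^{1/d}}^d=c\paren{(1-t)|X|^{1/d}+t|Y|^{1/d}}^d\geq c|X|^{1-t}|Y|^t.$$
We may thus take $\alpha(X)=|X|^{1-t}$ and $\beta(X)=|X|^t$.

Next, consider sets that lie in a single coset of $\Gamma$. Let $X_i$ and $Y_j$ be the non-empty intersections of $X$ and $Y$ with the cosets of $\Lambda_0$, and define
$$\alpha(X)=\max_i\alpha(X_i),\qquad\beta(X)=\sum_i\beta(X_i).$$
Then $\alpha(X)\beta(X)\geq\sum_i\alpha(X_i)\beta(X_i)\geq|X|$. For fixed $i$, Lemma~\ref{lem:lattice} shows that the sets $X_i+\cL Y_j+U$ lie in distinct cosets of $\Lambda_1$. Choosing $i$ to maximise $\alpha(X_i)$ and summing over $j$ gives~\eqref{eq:split}.

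Finally, for arbitrary sets, let $X_i$ and $Y_j$ be the non-empty intersections with the cosets of $\Gamma$, and define
$$\alpha(X)=\sum_i\alpha(X_i),\qquad\beta(X)=\max_i\beta(X_i).$$
Again $\alpha(X)\beta(X)\geq|X|$. Since $\Gamma$ contains $\cL\Gamma$ and $U$, for fixed $j$ the sets $X_i+\cL Y_j+U$ lie in distinct cosets of $\Gamma$. Choosing $j$ to maximise $\beta(Y_j)$ and summing over $i$ gives~\eqref{eq:split}.
\end{proof}

\section{Dilates in difference sets}\label{sec:diff}

Throughout this section, $A\subset\QQ^d$ is a set of size $n\geq1$ with $|A+\cL A|\leq cn$, and $W=A-A$. We write $kB$ for the sum of $k$ copies of a set $B$.

The Pl\"unnecke--Ruzsa inequality~\cite[Corollary~6.29]{TV06} states that if $A$ and $B$ are finite non-empty subsets of an abelian group with $|A+B|\leq K|A|$, then $|kB-lB|\leq K^{k+l}|A|$ for all $k,l\geq0$. In particular, $|A+A|=|\cL A+\cL A|\leq c^2n$. The set $E=A\cup\cL A$ therefore has $|A+E|\leq2c^2n$, and a second application gives
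\begin{equation}\label{eq:PR}
|kE-lE|\leq(2c^2)^{k+l}n.
\end{equation}
We need two consequences. The first is Ruzsa's covering argument~\cite{R99}.

\begin{lem}\label{lem:cover}
There is a set $S$ with $|S|\leq(2c^2)^5$ such that $S+W$ contains both $W+W$ and $W+\cL W$. Consequently, $|kW|\leq k^{O(1)}n$ for all $k\geq2$.
\end{lem}

\begin{proof}
Take a maximal $S\subseteq2E-2E$ for which the sets $s+A$ with $s\in S$ are disjoint. They lie in $3E-2E$, so~\eqref{eq:PR} gives the bound on $|S|$. By maximality, $2E-2E\subseteq S+W$, which proves the first claim. By induction, $kW\subseteq(k-1)S+W$, so $|kW|\leq k^{|S|}|W|$.
\end{proof}

The second is a pigeonhole argument in the spirit of Croot, Ruzsa and Schoen~\cite{CRS07}. It takes the place of Freiman's theorem.

\begin{lem}\label{lem:dilates}
For each integer $N\geq2$, there is $\eta\in(0,1)$, depending only on $N$, $d$ and $c$, with the following property. If $X,Y\subseteq A$ have size at least $c^{-6}n$ and $m$ is a positive integer with $\eta^mn\geq2$, then there is a non-zero $v\in\QQ^d$ such that
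$$N^a\cL^iv\in(X-X)\cap(Y-Y)$$
for all integers $a,i$ with $|a|\leq m$ and $0\leq i<d$.
\end{lem}

\begin{proof}
Say that one set \emph{fits in} another if it is contained in a translate of it. Let $R=(2c^2)^{N+1}$ and $\delta=c^{-6}/R$. If a non-empty set $Z$ fits in one of $A$, $N\cdot A$ and $\cL A$, then $|Z-X|\leq Rn$ by~\eqref{eq:PR}. Some difference $z-x$ then has at least $|Z||X|/(Rn)\geq\delta|Z|$ representations, so a subset of $Z$ of size at least $\delta|Z|$ fits in $X$. The same is true for $Y$.

Start with $Z=A$ and run through the maps $\cM=N^a\cL^i$ with $0\leq a\leq2m$ and $0\leq i<d$ in lexicographic order of $(a,i)$, at each step shrinking $Z$ so that $\cM Z$ fits in both $X$ and $Y$. Each $\cM$ is the identity or is $N$ or $\cL$ times an earlier map, so, when we reach it, $\cM Z$ fits in $A$, $N\cdot A$ or $\cL A$. The step can thus be carried out while keeping a proportion at least $\delta^2$ of $Z$. There are at most $3dm$ steps. Hence, with $\eta=\delta^{6d}$, the final set $Z$ contains distinct points $z$ and $z'$, and we may take $v=N^m(z-z')$.
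\end{proof}

\section{Bounding $\cL_1A+\cL_2A$}\label{sec:main}

For finite non-empty $X,Y\subset\QQ^d$, let
$$T(X,Y)=|X+\cL Y|+|Y+\cL X|,$$
which is symmetric in $X$ and $Y$. Call a finite non-empty set $F$ \emph{$X$-connected} if its elements can be listed so that each one after the first differs from an earlier one by an element of $X-X$.

The next lemma follows Petridis's method~\cite{P12} of passing to an extremal subset and then adding translates of it one at a time. We normalise by a power of $|X||Y|$, much as in~\cite{MRSZ}, but with exponent $2/3$. An exponent above $1/2$ keeps the extremal sets large, while an exponent below $1$ gives the crucial factor $\theta<1$.

\begin{lem}\label{lem:pair}
Let $\theta=(1+c^{-7}/2)^{-1}$ and suppose that $|A|=n\geq1$ and $|A+\cL A|=Kn$ with $K\leq c$. Then there are $X,Y\subseteq A$, each of size at least $c^{-6}n$, such that $T(X,Y)\leq2K\sqrt{|X||Y|}$ and
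\begin{equation}\label{eq:contract}
\frac{T(X+F,Y)}{T(X,Y)}-1\leq\theta\paren{\frac{|X+F|}{|X|}-1}
\end{equation}
for every $X$-connected set $F$. The same holds with the roles of $X$ and $Y$ exchanged.
\end{lem}

\begin{proof}
Choose non-empty $X,Y\subseteq A$ to minimise $T(X,Y)/(|X||Y|)^{2/3}$. Comparing with the pair $(A,A)$ and using $|X||Y|\leq n^2$, we have
$$2\sqrt{|X||Y|}\leq T(X,Y)\leq2Kn^{-1/3}(|X||Y|)^{2/3}\leq2K\sqrt{|X||Y|}.$$
The first two inequalities give $|X||Y|\geq c^{-6}n^2$, so $|X|,|Y|\geq c^{-6}n$.

Let $X'\subseteq X$ be non-empty and put $\rho=T(X',Y)/T(X,Y)\leq1$. Since $T(X',Y)\geq2|Y|$ and $T(X,Y)\leq2cn$, we have $\rho\geq c^{-7}$. By minimality, $|X'|/|X|\leq\rho^{3/2}\leq\rho(1+\rho)/2$, and so
\begin{equation}\label{eq:remove}
\frac{|X\setminus X'|}{|X|}\geq(1-\rho)\paren{1+\frac{\rho}{2}}\geq\frac1\theta\cdot\frac{T(X,Y)-T(X',Y)}{T(X,Y)}.
\end{equation}

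Now list $F$ as $f_1,\dots,f_r$ in the order given by the definition and let $P_i=X+\{f_1,\dots,f_i\}$. For $i\geq2$, the set $X'=\{x\in X:x+f_i\in P_{i-1}\}$ is non-empty and $|P_i|-|P_{i-1}|=|X\setminus X'|$. On passing from $P_{i-1}$ to $P_i$, the new elements of $P_i+\cL Y$ and $Y+\cL P_i$ lie in
$$f_i+\big((X+\cL Y)\setminus(X'+\cL Y)\big)\qquad\text{and}\qquad\cL f_i+\big((Y+\cL X)\setminus(Y+\cL X')\big),$$
respectively. Therefore, by~\eqref{eq:remove},
$$T(P_i,Y)-T(P_{i-1},Y)\leq T(X,Y)-T(X',Y)\leq\theta\,T(X,Y)\,\frac{|P_i|-|P_{i-1}|}{|X|}.$$
As $P_1$ is a translate of $X$, summing over $i$ gives~\eqref{eq:contract}. The last assertion follows by symmetry.
\end{proof}

It remains to use irreducibility. It implies that $\cL$ has no non-trivial invariant subspace over $\QQ$, since such a subspace $V$ would satisfy $\cL_1V+\cL_2V\subseteq\cL_1V$. Thus, $v,\cL v,\dots,\cL^{d-1}v$ is a basis of $\QQ^d$ for every $v\neq0$. The matrix of $\cL$ in this basis is the companion matrix of its characteristic polynomial, whatever $v$ is. In particular, any non-zero vector can be sent to any other by an element of $\GL_d(\QQ)$ that commutes with $\cL$.

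\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a non-zero $e\in\QQ^d$ and let $U$ be as in Lemma~\ref{lem:thick}. For an integer $N\geq2$ and $j\geq0$, consider the grid
$$F_j=\Big\{\sum_{i=0}^{d-1}x_i\cL^ie\;:\;x_i\in N^{-j}\ZZ,\ |x_i|\leq N^j\Big\}.$$
Working in the basis $e,\cL e,\dots,\cL^{d-1}e$, fix $N$ to be a sufficiently large common denominator for the entries of $\cL$ and $\cL^{-1}$ and the coordinates of the points of $U\cup\cL^{-1}U$. Then $F_{j+1}$ contains both $F_j+\cL F_j+U$ and $\cL^{-1}F_j+F_j+\cL^{-1}U$. That is, for all $j\geq0$,
\begin{equation}\label{eq:nest}
F_j+\cL F_j+U\subseteq F_{j+1}\cap\cL F_{j+1}.
\end{equation}

Let $A\subset\QQ^d$ have size $n$. By taking $D$ large, we may assume that $n$ is large. We may also assume that $|A+\cL A|=Kn$ with $K<c$, say $c=(1+\epsilon)K$. Take $X$ and $Y$ from Lemma~\ref{lem:pair}, and apply Lemma~\ref{lem:dilates} with $m$ the largest integer for which $\eta^mn\geq2$. After applying to $A$, $X$ and $Y$ an invertible linear map that commutes with $\cL$, we may suppose that the resulting vector $v$ is $e$. For each $j\leq m$, the steps $N^{-j}\cL^ie$ of the grid $F_j$ then lie in $X-X$ and in $Y-Y$, so $F_j$ is both $X$-connected and $Y$-connected. Define
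$$u_j=\min\paren{\frac{|X+F_j|}{|X|},\frac{|Y+F_j|}{|Y|}}-1\geq0.$$

Let $0\leq j<m$ and write $X_j=X+F_j$ and $Y_j=Y+F_j$. By~\eqref{eq:nest},
$$X_j+\cL Y_j+U\subseteq X_{j+1}+\cL Y\qquad\text{and}\qquad Y_j+\cL X_j+U\subseteq Y+\cL X_{j+1}.$$
Lemma~\ref{lem:thick} therefore gives
$$T(X_{j+1},Y)\geq2c\sqrt{|X_j||Y_j|}\geq2c(1+u_j)\sqrt{|X||Y|}\geq(1+\epsilon)(1+u_j)\,T(X,Y).$$
By~\eqref{eq:contract}, $\theta(|X_{j+1}|/|X|-1)\geq u_j+\epsilon$. The same holds for $Y$, so
$$\theta u_{j+1}\geq u_j+\epsilon.$$
Iterating, we obtain $u_m\geq\theta^{-m}\epsilon$.

On the other hand, writing its coordinates in base $N$ expresses each point of $F_m$ as a sum of at most $k=dN(2m+1)$ of the vectors $\pm N^a\cL^ie$ with $|a|\leq m$ and $0\leq i<d$. These vectors lie in $W=A-A$, as does $0$, so $X+F_m$ is contained in a translate of $(k+1)W$. By Lemma~\ref{lem:cover}, $u_m\leq m^{O(1)}$. Since $\eta^m=O(1/n)$, we conclude that
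$$\epsilon\leq m^{O(1)}\theta^m=O(\theta^{m/2})=O(n^{-\sigma}),\qquad\text{where }\sigma=\frac{\log\theta}{2\log\eta}>0.$$
Hence, $|A+\cL A|\geq(1-\epsilon)cn\geq cn-O(n^{1-\sigma})$.
\end{proof}

To see that the constants can be made to depend only on $d$, $p$ and $q$, we show that just finitely many $\cL$ matter. The count below is similar to one used by Sanders~\cite{S08} for transcendental dilates.

\begin{lem}\label{lem:eigen}
There are $h$ and $n_0$, depending only on $d$ and $c$, such that if $|A+\cL A|\leq c|A|$ for some finite set $A$ with $|A|\geq n_0$, then every eigenvalue of $\cL$ has modulus less than $h$.
\end{lem}

\begin{proof}
Take $S$ from Lemma~\ref{lem:cover}. Since $|kS|\leq(k+1)^{|S|}$, we can choose $k$, depending only on $c$, so that $|kS|<h:=2^k$. For $n_0$ large, Lemma~\ref{lem:dilates} with $N=2$ and $X=Y=A$ gives $v\neq0$ with $v,2v,4v,\dots,2^{k-1}v\in W$. Then $B=kW$ contains $0,v,2v,\dots,(h-1)v$ and satisfies $B+\cL B\subseteq kS+B$. By induction, $B+\cL B+\dots+\cL^MB$ is covered by $|kS|^M$ translates of $B$, so it has fewer than $h^{M+1}$ elements once $M$ is large.

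Two of the sums $\sum_{i=0}^Mx_i\cL^iv$ with $x_i\in\{0,\dots,h-1\}$ must then coincide. Thus, $g(\cL)v=0$ for some non-zero $g\in\ZZ[x]$ whose coefficients have absolute value at most $h-1$. The kernel of $g(\cL)$ is invariant under $\cL$, so $g(\cL)=0$. Every eigenvalue of $\cL$ is therefore a root of $g$, and all such roots have modulus less than $h$.
\end{proof}

Now fix $d$, $p$ and $q$. If $\cL$ has an eigenvalue of modulus at least $h$, then Theorem~\ref{thm:main} holds with $D=cn_0$ and any $\sigma<1$. Otherwise, there are only finitely many possibilities for the integer polynomial $\det(x\cL_1-\cL_2)$, whose leading coefficient is $\pm p$, and hence for $\cL$ up to similarity over $\QQ$. The inequality we have proved for subsets of $\QQ^d$ is unaffected by similarity, so a single choice of $D$ and $\sigma$ serves for all pairs.

\section{The optimal constant}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. If $\lambda_1,\dots,\lambda_d$ are the eigenvalues of $\cL$, then $H=p\prod_i(1+|\lambda_i|)$. The particular value of $c$ was used only in the first stage of the proof of Lemma~\ref{lem:thick}. It therefore suffices to obtain~\eqref{eq:split}, with $H$ in place of $c$, for sets that lie in a single coset of $\ZZ^d$.

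Like Krachun and Petrov~\cite{KP20}, we work one eigenspace at a time. Since $\cL$ has no non-trivial invariant subspace over $\QQ$, its characteristic polynomial is irreducible and its eigenvalues are distinct. Thus, $\RR^d=V_1\oplus\dots\oplus V_r$, where each $V_s$ is a copy of $\RR$ or $\CC$ on which $\cL$ acts as multiplication by an eigenvalue $\xi_s$. Normalise Lebesgue measure on the $V_s$ so that the product measure is $\mu$, and let $t_s=|\xi_s|/(1+|\xi_s|)$.

The Pr\'ekopa--Leindler inequality~\cite{Gar02} states that, for $0<t<1$, non-negative integrable functions on a Euclidean space with $h((1-t)x+ty)\geq f(x)^{1-t}g(y)^t$ for all $x,y$ satisfy $\int h\geq(\int f)^{1-t}(\int g)^t$. Suppose instead that $h(x+\xi_sy)\geq f(x)g(y)$ for all $x,y\in V_s$. Applying the inequality with $t=t_s$ to the functions $f((1-t)x)^{1/(1-t)}$ and $g(ty/\xi_s)^{1/t}$, we get
\begin{equation}\label{eq:PL}
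\int_{V_s}h\geq(1+|\xi_s|)^{\dim_\RR V_s}\,\|f\|_{1/(1-t_s)}\,\|g\|_{1/t_s}.
\end{equation}

Define $\alpha(X)$ by starting from the indicator function of $X+C$, taking its $L^{1/(1-t_1)}$-norm in the $V_1$ variable, then the $L^{1/(1-t_2)}$-norm of the result in the $V_2$ variable, and so on. Define $\beta(X)$ in the same way with the exponents $1/t_s$. All functions that arise are bounded Borel functions of bounded support. H\"older's inequality, applied in each variable in turn, gives $\alpha(X)\beta(X)\geq\mu(X+C)=|X|$. Similarly, applying~\eqref{eq:PL} in each variable in turn, starting from the indicator functions of $X+C$, $Y+C$ and $(X+C)+\cL(Y+C)$, gives
$$\mu\big((X+C)+\cL(Y+C)\big)\geq\alpha(X)\beta(Y)\prod_{i=1}^d(1+|\lambda_i|).$$
By~\eqref{eq:cube}, $|X+\cL Y+U|\geq H\alpha(X)\beta(Y)$, which completes the proof.

\section{Concluding remarks}

\noindent
{\bf Algebraic dilates.}
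For an algebraic number $\lambda$ and finite $A\subset\CC$, the problem of bounding $|A+\lambda\cdot A|$ is reduced in~\cite[Section~5]{CL} to an irreducible, coprime pair for which $\det(x\cL_1-\cL_2)$ is, up to sign, the minimal polynomial of $\lambda$ over $\ZZ$. Theorem~\ref{thm:sharp} therefore gives the lower bound conjectured by Krachun and Petrov~\cite{KP20} and proved in~\cite{CL25}, now with error $O(|A|^{1-\sigma})$.

\medskip
\noindent
{\bf Lower-order terms.}
Our $\sigma$ is very small, and the argument does not recover Yan's exponent $1-1/d$ for Theorem~\ref{thm:main}. We do not know whether Theorem~\ref{thm:sharp} always holds with that exponent.

\end{document}
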